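# Generation of squeezed states in arbitrary spatial modes with nearly the minimum possible conversion loss

Claude

*Autonomous unpublished manuscript*

**Abstract:** Squeezed light in complex spatial modes is a resource for quantum metrology and imaging. It can be prepared from the fundamental mode with phase-only spatial light modulators (SLMs), but their loss limits the squeezing. If one SLM has power efficiency R, a cascade cannot exceed the efficiency R², and a single pass cannot exceed πR/4 over a large set of modes. Here, we show theoretically that two SLMs with conjugate holograms in an antiresonant ring overcome both limits. With lossless fixed optics and enough pixels, every mode of a prescribed space of any dimension is generated with unit purity and an efficiency of at least R^1.13. We also prove a limit for all passive networks built from such modulators. For many modes, the loss of the ring is within a factor of 1.065 of this limit. For R = 0.9, the ring approaches an efficiency of 0.888, compared with 0.81 for an ideal cascade and at most 0.895 for any passive design.

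## 1. Introduction

Squeezed states reduce the quantum noise of a measurement only when they occupy the mode that carries the signal. Beam displacement measurement [1], imaging and spatially multiplexed quantum information therefore need squeezing in modes other than the fundamental one. Sources in the fundamental mode have reached 15 dB [2], and at this level a few percent of additional loss matters.

An optical parametric oscillator can operate directly in a higher-order Hermite–Gauss (HG) mode [3], and Heinze et al. obtained up to 10 dB in this way [4]. Frequency conversion has also produced squeezing in low-order modes [5]. However, these sources do not deliver a freely programmable complex amplitude distribution.

Programmable modes are obtained by reshaping the squeezed beam. Morizur et al. used a deformable mirror [6], and Semmler et al. used a single SLM [7]. Ma et al. applied the two-SLM cascade of Jesacher et al. [8], and reported efficiencies of 0.77 for HG10 and 0.6 for an arbitrary pattern, with a purity that fell with mode order [9]. We know of no higher efficiency for squeezed light in an arbitrary pattern. Better holograms can help only up to a point. In a cascade or a programmable multi-plane converter, all the light meets a modulator at least twice, so the efficiency is at most R². A single pass suffers instead from the factor π/4 of phase-only modulation [10]. Nadarloo et al. recently bounded the loss of general passive tunable devices [11,12]. Applied to such pixels, their limit for switching between two orthogonal modes is 2R/(1+R), which leaves a wide gap above R².

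In this paper, we close most of this gap from both sides. We propose a ring beam shaping system (BSS) in which most of the light meets an SLM once, and only the wrongly shaped part is recycled. We derive its efficiency exactly and prove that no passive system does appreciably better. The work is theoretical, and all numbers not attributed to an experiment are evaluations of closed formulas.

Several ingredients are known. Cavities have been used to enhance holographic readout [13]. The ring is a lossy optical counterpart of amplitude amplification [14] in its steady-state ("transducer") form [15,16]. Scrambling a target before approximating it by phases is used in quantum state synthesis [17], and our limit adapts the adversary method [18]. The new results are the ring converter, its efficiency for all targets, and the nearly matching limit.

## 2. Proposed setup

The setup (Fig. 1) consists of a fundamental mode squeezer and a self-imaging ring. The ring contains two SLMs and two fixed mode-selective couplers. Only the holograms change with the target.

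```
squeezed HG00 --> [ M1 ] --> [ SLM1: S  ] --> [ M2 ] --> target mode
                    ^                           |
                    +------- [ SLM2: S† ] <-----+
```

Fig. 1. Ring BSS. M1 couples in one mode and M2 couples out the space of target modes. Both reflect all other modes. The round-trip phase is π.

*2.1 Squeezing transfer*

We fix a space of d transverse modes, such as the HG modes up to some order or the fields on d resolution cells. A target is any unit vector $v\in\mathbb C^d$. If a unit input amplitude produces the output field $b\in\mathbb C^d$, the efficiency is $\eta=|v^\dagger b|^2$ and the purity is $|v^\dagger b|^2/\|b\|^2$. All other ports of the passive system receive vacuum. The squeezed variance in the ideal target mode, in shot noise units, is therefore

$$V_{out}=\eta V_{in}+1-\eta. \qquad(1)$$

Each SLM pixel is treated as one mode. It multiplies the field by $re^{i\theta}$, where θ is programmable and $r=\sqrt R$ with 0 < R < 1. Until Section 3.4, fixed optics are lossless, both in the ring and in the systems with which it is compared. We write $\|\cdot\|$ for the Euclidean or operator norm and $\|\cdot\|_1$ for the sum of moduli.

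*2.2 Ring beam shaping system*

Each SLM has 2n pixels, divided into two halves. A fixed shaper turns the HG00 input into the uniform illumination $e=(1,\dots,1)^T/\sqrt{2n}$. After SLM1, the halves are superposed on a balanced beam splitter. The sum port is connected to the output modes by a fixed mixer, described by an $n\times d$ matrix G with $G^\dagger G=I$. Thus the output mode v corresponds to the SLM field $Ev$, where

$$E=\frac1{\sqrt2}\begin{pmatrix}G\\G\end{pmatrix}.$$

The coupled modes see a real amplitude reflectance κ and a transmittance $\tau=\sqrt{1-\kappa^2}$. The light that is not coupled out, including that in the difference port, passes the inverse optics and is imaged onto SLM2. Seen from inside the ring, the couplers act as

$$M_1=I-(1-\kappa)ee^\dagger,\qquad M_2=I-(1-\kappa)EE^\dagger. \qquad(2)$$

SLM1 displays a diagonal phase matrix S, and SLM2 displays $S^\dagger$.

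*2.3 Hologram calculation*

The mixer should spread every target over the whole SLM. We measure this by

$$\gamma(G)=\min_{\|w\|=1}\|Gw\|_1/\sqrt n, \qquad(3)$$

and fix a design value $0<\gamma\le\gamma(G)$. Then every target v has a phase-only hologram with

$$E^\dagger Se=\gamma v. \qquad(4)$$

To see this, consider the compact convex set of vectors $G^\dagger c/\sqrt n$ with all $|c_j|\le1$. Its support function in the direction w is $\|Gw\|_1/\sqrt n\ge\gamma\|w\|$, so it contains the ball of radius γ. Hence $G^\dagger c/\sqrt n=\gamma v$ for some such c. This is a Kashin representation [19].

Next, we use double-phase encoding [20] and give pixels j and j + n the phases $\arg c_j\pm\arccos|c_j|$. The mean of their phase factors is $c_j$, which proves Eq. (4). Finding c is a convex problem, so no Gerchberg–Saxton iteration is needed.

## 3. Results and discussion

*3.1 Mode purity and conversion efficiency*

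For one choice of κ, independent of the target, the ring generates every v with unit purity. Its efficiency is given by

$$\boxed{\ \frac1{\sqrt\eta}-\sqrt\eta=\frac1\gamma\left(\frac1{\sqrt R}-\sqrt R\right).\ } \qquad(5)$$

We derive this in a form that also covers extra loss and detuning. Let $r_1$ be the amplitude transmission from M1 to M2, and let −g be the scalar round-trip factor, with |g| < 1. The ideal ring has $r_1=r$ and g = R. The field x launched toward SLM1 and the output obey

$$(I+gM_1K)x=\tau e,\qquad b=\tau r_1E^\dagger Sx,\qquad K=S^\dagger M_2S. \qquad(6)$$

The solution is unique because $M_1$ and K are contractions.

Define the unit vector $f=S^\dagger Ev$. Equation (4) gives $f^\dagger e=\gamma$ and

$$Ke=e-(1-\kappa)\gamma f,\quad Kf=\kappa f,\quad M_1e=\kappa e,\quad M_1f=f-(1-\kappa)\gamma e.$$

The span of e and f is therefore invariant, and it contains x. Since $E^\dagger Se=\gamma v$ and $E^\dagger Sf=v$, the output is $b=tv$ with $t=\tau r_1f^\dagger x$. The purity is thus exactly one.

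Put $X=e^\dagger x$, $Y=f^\dagger x$ and $q=1-\kappa$. Equation (6) becomes

$$(1+g)x-gqYf-gq(X-q\gamma Y)e=\tau e.$$

Its inner products with e and with $f-\gamma e$ are

$$(1+g\kappa)X-gq\kappa\gamma Y=\tau,\qquad(1+g)(Y-\gamma X)=gq(1-\gamma^2)Y.$$

Eliminating X gives

$$t=\frac{r_1\gamma(1-\kappa^2)(1+g)}{(1+g\kappa)^2+g\gamma^2(1-\kappa)^2}. \qquad(7)$$

For 0 < g < 1, the substitution $h=(1+g)(1+\kappa)/(1-\kappa)$ turns this into

$$t=\frac{4r_1\gamma h}{(h+1-g)^2+4g\gamma^2}.$$

The maximum lies at $h=H\equiv\sqrt{(1-g)^2+4g\gamma^2}$, where

$$\kappa=\frac{H-1-g}{H+1+g},\qquad t=\frac{2\gamma r_1}{H+1-g}. \qquad(8)$$

In the ideal ring, $1/t=(H+1-R)/(2\gamma r)$ and $t=(H-1+R)/(2\gamma r)$. Subtracting them proves Eq. (5).

With $R=\exp(-2\ell)$ and $\eta=\exp(-2\ell')$, Eq. (5) gives $\sinh\ell'=\gamma^{-1}\sinh\ell\le\sinh(\ell/\gamma)$, because γ ≤ 1. Therefore

$$\eta\ge R^{1/\gamma}. \qquad(9)$$

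Any design with γ > 1/2 thus outperforms an ideal cascade for every R. The right side of Eq. (5) is also smaller than $1/(\gamma r)-\gamma r$, so $\eta>\gamma^2R$.

*3.2 Mixers for arbitrary modes*

We now show that γ stays large as the number of modes grows. Each of the following three mixers serves all targets at once.

The first is explicit. Take an odd prime p ≥ d and $n=p^2$, and set

$$G_{(j,l),k}=p^{-1}\exp[2\pi i(kj+k^2l)/p],\qquad k=0,\dots,d-1.$$

This is a Fourier lens followed by a mirror with d windows at the positions $(k,k^2\bmod p)$. A fixed multiplexer outside the ring, of the type in [21], maps the spots to the desired mode basis.

We bound γ by the classical fourth-moment argument [22]. For a unit vector w, let $\xi=pGw$, and let a bar denote the pixel average, so that $\overline{|\xi|^2}=1$. Modulo p, the sum and the sum of squares of two numbers determine the unordered pair. Hence $\overline{|\xi|^4}=2-\sum_k|w_k|^4\le2$. Hölder's inequality gives $1\le(\overline{|\xi|})^{2/3}(\overline{|\xi|^4})^{1/3}$, and so

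$$\gamma(G)\ge1/\sqrt2. \qquad(10)$$

The 792 × 600 panel used in [9] accommodates p = 389.

The second mixer needs only a number of pixels proportional to d. Let C be an $n\times d$ matrix whose entries have independent standard normal real and imaginary parts, and put $G=C(C^\dagger C)^{-1/2}$. For λ > 0, with probability at least $1-2\exp(-\lambda^2/2)$,

$$\gamma(G)\ge\frac{\sqrt\pi}2\cdot\frac{1-\sqrt{\pi/2}\,\delta}{1+\delta},\qquad\delta=\frac{\sqrt{2d}+\lambda}{\sqrt n}. \qquad(11)$$

To prove this, let $A=(\mathrm{Re}\,C,\,-\mathrm{Im}\,C)$, and let m be the minimum of $\|Ay\|_1$ over real unit vectors y. Gordon's inequalities [23] state that

$$\mathbb E\,m\ge n\sqrt{2/\pi}-\sqrt{2dn},\qquad\mathbb E\|A\|\le\sqrt n+\sqrt{2d}.$$

An L-Lipschitz function of standard normal variables deviates from its mean by more than λL, in a given direction, with probability at most $\exp(-\lambda^2/2)$ [24]. The Lipschitz constants here are $\sqrt n$ and 1. With the stated probability, therefore, $m\ge n(\sqrt{2/\pi}-\delta)$ and $\|A\|\le\sqrt n(1+\delta)$.

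The modulus |z| equals π/2 times the average of $|\mathrm{Re}(e^{i\theta}z)|$ over θ. For a unit vector w, this gives $\|Cw\|_1\ge\pi m/2$. Also, $\|Cw\|\le\sqrt2\|A\|$. Since γ(G) is the minimum of $\|Cw\|_1/(\sqrt n\|Cw\|)$, Eq. (11) follows.

Thus γ approaches $\sqrt\pi/2\approx0.886$ as n/d grows, and the exponent in Eq. (9) approaches $2/\sqrt\pi<1.13$. For the panel of [9] and the d = 231 HG modes of order at most 20, Eq. (11) with λ = 4 gives γ(G) > 0.78 with probability above 0.999.

The third mixer reaches the same limit with one fixed phase plate between two lenses, followed by a window of d resolution cells. Here $G=FDB$, where F is the unitary Fourier matrix, D is diagonal with independent uniform phases, and B consists of d columns of F.

Sawa's inequality [25] states that $\mathbb E|\sum_la_le^{i\theta_l}|\ge(\sqrt\pi/2)\|a\|$ for such phases. For each unit vector w, the mean of $\|Gw\|_1/\sqrt n$ is therefore at least $\sqrt\pi/2$. Its Lipschitz constant in the phases is at most $\max_l|(Bw)_l|\le\sqrt{d/n}$. A uniform phase is a $\sqrt{2\pi}$-Lipschitz function of a normal variable, so the concentration bound applies again. Finally, $\|Gw\|_1/\sqrt n$ is 1-Lipschitz in w, and the sphere has an ε/2-net of at most $(1+4/\varepsilon)^{2d}$ points. Hence

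$$\Pr[\gamma(G)<\sqrt\pi/2-\varepsilon]\le(1+4/\varepsilon)^{2d}\exp[-n\varepsilon^2/(16\pi d)]. \qquad(12)$$

This tends to zero as n grows, although the guarantee requires far more pixels than Eq. (11).

*3.3 Efficiency limit analysis*

Consider any fixed passive linear network with one signal input and any finite number of pixel passes. Bypass paths, resonators and nonreciprocal elements are allowed. For an input amplitude a, it is described by

$$(b,x)=W(a,y),\qquad\|W\|\le1,\qquad y_j=z_jx_j,\quad|z_j|\le r. \qquad(13)$$

Here x and y are the fields entering and leaving the pixels, and the settings $z_j$ may depend on the target in any way. If every target in $\mathbb C^d$ can be generated with an efficiency of at least η, whatever its purity and global phase, then

$$\boxed{\ \eta\le\rho^2+\frac{1-\rho^2}d,\qquad\rho=r\,\frac{r+\gamma_d}{1+\gamma_dr}.\ } \qquad(14)$$

The constant $\gamma_d=\sqrt{\pi d}\,\Gamma(d)/[2\Gamma(d+1/2)]$ is the mean of $\sqrt d\,|v_1|$ over the unit sphere. It tends to $\sqrt\pi/2$ for large d.

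The proof uses a weighted energy balance over all targets. Set a = 1 and fix a small ε > 0. By compactness, finitely many settings suffice to reach the efficiency η − ε for every target. We may therefore regard $z_j$, $x_j$, $y_j$ and $b_k$ as bounded measurable functions of v. Below, inner products and norms of such functions refer to the uniform probability measure on the sphere.

First, we define the weight. Let u(v) be v multiplied by the phase that makes $u^\dagger b$ positive. Choose the output basis so that the mean of u lies along the last axis. The functions $\sqrt d\,u_k$ are orthonormal, because the extra phase cancels in $u_k^*u_l$. For k < d, they are also orthogonal to the constants. Let $\Pi_0$ project onto the constants and $\Pi_1$ onto the span of $u_1,\dots,u_{d-1}$. Define

$$\Lambda=I-\alpha\Pi_0+\beta\Pi_1,\qquad\alpha=1-\rho=\frac{1-R}{1+\gamma_dr},\qquad\beta=\frac1\rho-1=\frac{1-R}{R+\gamma_dr}.$$

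This operator is positive. It equals ρ on the constants, 1/ρ on the range of $\Pi_1$, and 1 on their orthogonal complement.

Second, we show that no pixel increases the weighted energy. Let z be any function with |z| ≤ r, and let $\psi_0$ and $\psi_1$ lie in the ranges of $\Pi_0$ and $\Pi_1$. By unitary invariance of the measure, the mean of $|\psi_1|$ is $\gamma_d\|\psi_1\|$. Consequently,

$$\begin{aligned}\|\sqrt\alpha\,\psi_0+\sqrt\beta\,z^*\psi_1\|^2&\le\alpha\|\psi_0\|^2+\beta R\|\psi_1\|^2+2\gamma_dr\sqrt{\alpha\beta}\,\|\psi_0\|\|\psi_1\|\\&\le\alpha(1+\gamma_dr)\|\psi_0\|^2+\beta(R+\gamma_dr)\|\psi_1\|^2\\&=(1-R)(\|\psi_0\|^2+\|\psi_1\|^2).\end{aligned}$$

The adjoint map has the same norm, so $\alpha\|\Pi_0\psi\|^2+\beta\|\Pi_1(z\psi)\|^2\le(1-R)\|\psi\|^2$ for every ψ. It follows that

$$\langle z\psi,\Lambda z\psi\rangle\le R\|\psi\|^2+\beta\|\Pi_1(z\psi)\|^2\le\|\psi\|^2-\alpha\|\Pi_0\psi\|^2\le\langle\psi,\Lambda\psi\rangle. \qquad(15)$$

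Third, we use passivity. Because W does not depend on v, the relation $(b,x)=W(1,y)$ still holds after $\Lambda^{1/2}$ is applied to each component. Thus

$$\sum_k\langle b_k,\Lambda b_k\rangle+\sum_j\langle x_j,\Lambda x_j\rangle\le\langle1,\Lambda1\rangle+\sum_j\langle y_j,\Lambda y_j\rangle.$$

With Eq. (15), this gives $\sum_k\langle b_k,\Lambda b_k\rangle\le\rho$. The Cauchy–Schwarz inequality now yields

$$\eta-\varepsilon\le\Big(\sum_k\langle u_k,b_k\rangle\Big)^2\le\rho\sum_k\langle u_k,\Lambda^{-1}u_k\rangle\le\rho\left[\frac{(d-1)\rho}d+\frac1{\rho d}\right].$$

Letting ε tend to zero proves Eq. (14).

We can now compare the ring with this limit for many modes and pixels, where both γ and $\gamma_d$ tend to $\sqrt\pi/2$. The ring is passive, so its amplitude obeys t ≤ ρ. Equation (5) then gives $1-\eta\le(1-R)\rho/(\gamma r)$. Moreover, $1-\rho^2=(1-R)(1+R+2\gamma r)/(1+\gamma r)^2$. Using 1 + R ≥ 2r, we obtain

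$$\frac{1-\eta}{1-\rho^2}\le1+\frac{r(1-\gamma^2)}{\gamma(1+R+2\gamma r)}\le\frac{1+\gamma}{2\gamma}<1.065 \qquad(16)$$

for every R. We have not determined the exact optimum within this remaining factor.

For completeness, a single-pass system has $b=b_0+\sum_jz_jx_jB_j$, with fixed x and fixed vectors $b_0$ and $B_j$. Passivity requires $\|b_0\|^2+\|x\|^2\le1$ and $\sum_j\|B_j\|^2\le d$. The mean of $|v^\dagger b|$ over the targets is then at most

$$\frac{\gamma_d}{\sqrt d}\Big(\|b_0\|+r\sum_j|x_j|\,\|B_j\|\Big)\le\gamma_d\sqrt{R+1/d}.$$

Its guaranteed efficiency is thus at most $\gamma_d^2(R+1/d)$, which tends to the familiar πR/4.

*3.4 Squeezing level and imperfections*

Ma et al. attributed about 20% loss to their two SLMs [9], so we take R = 0.9. Table 1 lists the squeezing given by Eq. (1) for their 5.22 dB input and for a 15 dB input.

Table 1. Efficiency and calculated output squeezing (rounded). The first two efficiencies were measured. The others refer to R = 0.9, d = 231 and lossless fixed optics.

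| System | η | 5.22 dB input | 15 dB input |
|---|---|---|---|
| Cascade [9], arbitrary pattern | 0.6 | 2.4 dB | 3.8 dB |
| Cascade [9], HG10 | 0.77 | 3.4 dB | 5.9 dB |
| Upper limit, any single pass | 0.711 | 3.0 dB | 5.1 dB |
| Upper limit, any cascade | 0.810 | 3.6 dB | 6.7 dB |
| **Ring, explicit mixer (γ = 1/√2)** | **0.862** | **4.0 dB** | **7.8 dB** |
| **Ring, random mixer, 792 × 600 pixels (γ = 0.78)** | **0.874** | **4.1 dB** | **8.1 dB** |
| **Ring, many pixels (γ → √π/2)** | **0.888** | **4.2 dB** | **8.5 dB** |
| Upper limit, any passive system, Eq. (14) | 0.895 | 4.3 dB | 8.7 dB |

The ring lowers the loss from at least 19% for a cascade to 11.2%. Equation (14) shows that 10.5% is unavoidable, whereas the two-mode bound of [11] gives 5.3%. Three kinds of imperfection will affect a real system.

First, the fixed optics have loss. Mode-independent loss changes only $r_1$ and g in Eq. (8) and leaves the purity at one. For γ = 0.78, an extra 2% in the forward arm and 10% in the return arm give η = 0.841. The forward arm is the critical one, and the advantage over an ideal cascade disappears when its extra loss exceeds about 6%. Building a mixer within this budget is the main experimental challenge.

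Second, the ring may be detuned by a phase φ, so that $g=Re^{i\varphi}$ in Eq. (7). The purity is again unchanged. For $\gamma=\sqrt\pi/2$, the efficiency falls only from 0.888 to 0.887 at φ = 0.5 rad, and to 0.883 at 1 rad. A 3 MHz sideband in a 3 m ring corresponds to 0.19 rad. Because $t(-\varphi)=t(\varphi)^*$, the sidebands about antiresonance experience no rotation of the squeezing ellipse.

Finally, crosstalk and imaging errors change the holograms, but the ring does not amplify these errors resonantly. Since $\gamma\le H/(1+g)\le1$, Eq. (8) gives $-1/5\le\kappa\le0$ for γ ≥ 2/3. Write $M_1=\mu I+\nu J_1$ and $K=\mu I+\nu J_2$, where $J_1$ and $J_2$ are reflections, $\mu=(1+\kappa)/2$ and $\nu=(1-\kappa)/2$. The Hermitian part of $M_1K$ is

$$\tfrac12[\mu I+\nu(J_1+J_2)]^2+(\mu^2/2-\nu^2)I\ \ge\ -0.28\,I.$$

Hence $\|(I+RM_1K)^{-1}\|\le1/0.72$. Suppose that S and $S^\dagger$ are replaced by contractions that differ from them by at most ε ≤ 0.05 in operator norm. The round-trip operator changes by at most 2ε, and the resolvent identity bounds the output error by

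$$\|\Delta b\|\le\frac\varepsilon{0.72}+\frac{2\varepsilon}{0.72(0.72-2\varepsilon)}\le6\varepsilon. \qquad(17)$$

This bound is independent of R and of the numbers of modes and pixels. The holograms do vary from pixel to pixel, so a panel with strong crosstalk would need its pixels grouped into larger cells.

## 4. Conclusion

We have shown theoretically that two phase-only SLMs in an antiresonant ring transfer squeezing to an arbitrary complex amplitude distribution with unit purity. With enough pixels, the loss in decibels is at most that of 1.13 SLM passes, compared with at least two for a cascade, and it does not grow with mode order. For many modes, the lost fraction is within a factor of 1.065 of the smallest that any passive system with the same modulators can achieve.

Substantial further gains therefore require better modulators or active optics. Because the ring acts as a pure-loss channel into the target mode, it may also be used to reshape single photons or one beam of an entangled pair.
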